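\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\def\one{\mathbf 1}
\def\ate{\tau_{\textup{ATE}}}
\def\att{\tau_{\textup{ATT}}}
\def\atc{\tau_{\textup{ATC}}}
\def\ato{\tau_{\textup{ATO}}}
\def\indep{\perp\!\!\!\perp}
\newcommand{\vv}[1]{\boldsymbol{#1}}

\title{\bf Sharp Brackets for Weighted Average Treatment Effects in Observational Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
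\citet{tian} wrote the gaps between the overlap-weighted average treatment effect (ATO) and the average effects on the treated (ATT) and on the controls (ATC) as covariances. They deduced that ATO lies between ATT and ATC when the effect is monotone in the propensity score. We embed their two identities in a one-parameter family, valid for every weight, and find the exact range of ATO. Under monotonicity, $\mathrm{ATO}=(1-\xi)\,\mathrm{ATT}+\xi\,\mathrm{ATC}$ for some $\xi$ within the range of the propensity score, and the sharp interval for $\xi$ has a closed form for every propensity-score distribution. Without monotonicity, we give the sharp interval in terms of the correlation between the effect and the propensity score. For propensity scores in $[\eta,1-\eta]$, an absolute correlation of $1-2\eta$ guarantees the bracket, and no smaller value does. We then show that, under monotonicity, a weighted effect is bounded by a mixture of other weighted effects in all populations if and only if it is so bounded in populations with two strata. This yields optimal brackets for arbitrary positive weights, and for ATO with any number of ordered treatments. The results for binary treatments extend to local average treatment effects.
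\end{abstract}

\noindent{\it Keywords:} Instrumental variable; Likelihood ratio order; Multi-valued treatment; Overlap weight; Propensity score; Sharp bound.

\section{Introduction}

An observational study has one average treatment effect for each target population. With a binary treatment that is ignorable given the covariates \citep{rr}, the usual targets are the whole population (ATE), the treated (ATT), the controls (ATC), and the overlap population (ATO) of \citet{lmz}. The last matters even to analysts who do not choose it, because it is the estimand of a regression with stratum fixed effects \citep{angrist}. All four are averages of the conditional average treatment effect (CATE), with weights that depend on the propensity score. ATE is a known mixture of ATT and ATC. Where does ATO lie relative to these two?

Earlier work gives two kinds of answer. For finitely many strata, \citet{humphreys} proved that ATO is between ATT and ATC if the stratum effects are monotone in the propensity score. \citet{tian} expressed both gaps as covariances between the CATE and the propensity score. They obtained the same bracket for general covariates under monotonicity of the CP function, which is the mean of the CATE at each value of the propensity score. These results do not locate ATO within the bracket. \citet{sloczynski} located it exactly, but under outcome regressions that are linear in the propensity score, and proposed the rule of thumb that the weight on ATT is the share of controls. \citet{mlz} similarly conjectured that, under regularity conditions, the treated share may suffice to describe the location. We determine exactly which locations are possible.

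First, we extend Theorem~1 of \citet{tian} to a family of covariance representations indexed by a weight function and a pivot $c$. Their identities for ATO are the cases $c=0$ and $c=1$. Placing the pivot at the two ends of the support of the propensity score gives the sharp bracket under monotonicity, for the overlap weight and for every other concave weight. If the propensity score lies in $[a,b]$, then the weight that ATO puts on ATC also lies in $[a,b]$, so the earlier bracket shrinks to at most $b-a$ times its length.

Second, we remove monotonicity. We find the exact range of ATO given ATT, ATC, the variance of the CATE, and the range, mean and variance of the propensity score. We also find the smallest correlation between the CATE and the propensity score that forces the bracket.

Third, we treat arbitrary weights and multi-valued treatments. We characterize the inequalities between one weighted effect and a mixture of others that hold for all covariate distributions and all non-decreasing CP functions. This gives the optimal bracket for every positive weight, concave or not. It also gives the sharp bracket for the generalized overlap weight of \citet{lili} with ordered treatments, in which each arm is weighted by an inverse propensity score. For unordered treatments, we show that the bracket can fail and give the sharp bounds for bounded effects.

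Fourth, we transfer the binary-treatment results to instrumental variable (IV) studies and explain how to read the narrower bracket from the CP-plot of \citet{tian}.

Section~\ref{sec:obs} treats binary treatments, and Section~\ref{sec:gen} treats general weights and multi-valued treatments. Section~\ref{sec:iv} covers IV studies, Section~\ref{sec:plot} discusses the CP-plot, and Section~\ref{sec:sum} concludes. Two counterexamples and all proofs are in the Supplementary Material.

\section{Weighted average treatment effects and their sharp brackets}\label{sec:obs}

Let $Z\in\{0,1\}$ be the treatment, $X$ the covariates, and $Y(1),Y(0)$ integrable potential outcomes. The CATE is $\tau(X)=\E\{Y(1)-Y(0)\mid X\}$ and the propensity score is $e(X)=\p(Z=1\mid X)$. We abbreviate these random variables to $\tau$ and $e$, and write
\[
p=\E(e),\qquad q=1-p,\qquad v=\var(e).
\]

\begin{assumption}\label{as:ign}
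$0<e(X)<1$, $\{Y(1),Y(0)\}\indep Z\mid X$, and $v>0$.
\end{assumption}

The condition $v>0$ only excludes the case in which all the estimands below coincide. For a bounded Borel function $h\ge0$ on $[0,1]$ with $\bar h=\E\{h(e)\}>0$, define
\[
\tau_h=\E\{h(e)\tau\}/\bar h .
\]
The weights $h(x)=1$, $x$, $1-x$ and $x(1-x)$ give $\ate$, $\att$, $\atc$ and $\ato$. For the last, $\bar h=pq-v$. Theorem~1(ii) of \citet{tian} states that
\begin{equation}\label{eq:tyd}
\att-\ato=\frac{\cov(\tau,e\mid Z=1)}{\E(1-e\mid Z=1)},\qquad
\ato-\atc=\frac{\cov(\tau,e\mid Z=0)}{\E(e\mid Z=0)} .
\end{equation}

We compare $\tau_h$ with all the combinations
\[
T(\lambda)=\lambda\att+(1-\lambda)\atc .
\]
When $\att\ne\atc$, we call the $\lambda$ that solves $\tau_h=T(\lambda)$ the \emph{position} of $\tau_h$. The position of ATE is $p$.

Let $0\le a<b\le1$ satisfy $a\le e\le b$ almost surely. For a pivot $c\in[0,a]\cup[b,1]$, define
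\[
\ell_h(c)=p+\frac{pq}{\bar h}\cdot\frac{\bar h-h(c)}{p-c},\qquad
s_c(x)=\frac{h(x)-h(c)}{x-c},
\]
with $s_c(c)=0$. We write $\cov(\cdot,\cdot\,;w)$ for the covariance after reweighting the population by $w\ge0$.

\begin{theorem}\label{thm:rep}
Under Assumption~\ref{as:ign}, the following hold for every $c\in[0,a]\cup[b,1]$.
\begin{enumerate}
\item For every weight $h$,
\[
T\{\ell_h(c)\}-\tau_h=-\frac{p-c}{\bar h}\,\cov\{\tau,s_c(e);|e-c|\}.
\]
\item For the overlap weight, $\ell_h(c)$ equals
\begin{equation}\label{eq:ell}
\ell(c)=1-c-\frac{v}{pq-v}\cdot\frac{c(1-c)}{p-c},
\end{equation}
and
\begin{equation}\label{eq:rep}
T\{\ell(c)\}-\ato=\frac{p-c}{pq-v}\,\cov(\tau,e;|e-c|).
\end{equation}
\end{enumerate}
\end{theorem}

We have $\ell(0)=1$ and $\ell(1)=0$, and reweighting by $e$ or $1-e$ amounts to conditioning on $Z=1$ or $Z=0$. So the two identities in \eqref{eq:tyd} are the two ends of the family \eqref{eq:rep}. Moving the pivot inwards gives stronger inequalities, and we now show that the innermost pivots give the best ones. Let $g(x)=\E\{\tau(X)\mid e(X)=x\}$ be the CP function.

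\begin{assumption}\label{as:mono}
The CP function $g$ is monotone, in either direction.
\end{assumption}

A \emph{design} is a joint distribution of the covariates, treatment and potential outcomes that satisfies the assumptions in force.

\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{as:ign} and~\ref{as:mono} hold, and let $a$ and $b$ be the endpoints of the support of $e$. For $a<t<b$, define
\[
L_h(t)=p+\frac{pq}{\bar h}\cdot\frac{\cov\{h(e),\one(e>t)\}}{\cov\{e,\one(e>t)\}},
\]
and let $I_h=[\inf_tL_h(t),\sup_tL_h(t)]$.
\begin{enumerate}
\item We have $\tau_h=T(\lambda)$ for some $\lambda\in I_h$.
\item Every interior point of $I_h$ is the position of $\tau_h$ in some design with the same distribution of $e$ and with any prescribed distinct values of $\att$ and $\atc$.
\item If $h$ is concave and continuous on $[0,1]$, then $I_h=[\ell_h(b),\ell_h(a)]$. In particular, the sharp interval for the position of ATO is
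\begin{equation}\label{eq:interval}
\left[\,1-b+\frac{v}{pq-v}\cdot\frac{b(1-b)}{b-p},\quad 1-a-\frac{v}{pq-v}\cdot\frac{a(1-a)}{p-a}\,\right].
\end{equation}
\end{enumerate}
\end{theorem}

Part (iii) also covers the matching weight $\min(x,1-x)$ and the entropy weight $-x\log x-(1-x)\log(1-x)$. The interval \eqref{eq:interval} equals $[0,1]$ exactly when $a=0$ and $b=1$. Thus the bracket of \citet{humphreys} and \citet{tian} is sharp only when the propensity score comes arbitrarily close to both zero and one. Dropping the terms in $v$ gives a simple statement.

\begin{coro}\label{cor:mvt}
Under Assumptions~\ref{as:ign} and~\ref{as:mono}, if $a\le e\le b$, then
\begin{equation}\label{eq:xi}
\ato=(1-\xi)\att+\xi\atc
\end{equation}
for some $\xi\in[a,b]$. For every $p\in(a,b)$, every $\xi\in(a,b)$ occurs in a design with $a\le e\le b$, treated share $p$, and a non-constant linear CP function.
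\end{coro}

\begin{example}
Let $e$ be uniform on $[0.1,0.3]$, so that $p=0.2$ and $v/(pq-v)=1/47$. The earlier bracket allows ATO any position in $[0,1]$. Corollary~\ref{cor:mvt} gives $[0.7,0.9]$, and the sharp interval is $[35/47,\,207/235]\approx[0.745,0.881]$. The position of ATE is $0.2$.
\end{example}

We next drop Assumption~\ref{as:mono}. Let $\sigma^2=\var(\tau)$, let $\rho$ be the correlation between $\tau$ and $e$, and define
\[
\omega=\frac{\E\{(e-a)(b-e)\}}{(p-a)(b-p)}=1-\frac{v}{(p-a)(b-p)}\in[0,1).
\]
Note that $\rho=pq(\att-\atc)/(\sigma\sqrt v)$.

\begin{theorem}\label{thm:corr}
Let Assumption~\ref{as:ign} hold, with $a\le e\le b$ and $0<\sigma<\infty$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:corr}
\left|\ato-T\left\{\frac{\ell(a)+\ell(b)}2\right\}\right|
\le\frac{(b-a)\,\sigma\sqrt v}{2(pq-v)}\sqrt{\omega\{1-(1-\omega)\rho^2\}} .
\end{equation}
\item If $0<a<b<1$, every value of $\ato$ that satisfies \eqref{eq:corr} strictly occurs in a design with $a\le e\le b$ and the same $p$, $v$, $\att$, $\atc$ and $\sigma$.
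\end{enumerate}
\end{theorem}

At $|\rho|=1$, the bound \eqref{eq:corr} returns the interval \eqref{eq:interval}. So if only $a,b,p,v$ are known about the propensity score, a linear CP function is no more informative than a monotone one. The next result uses only $a$ and $b$.

\begin{coro}\label{cor:threshold}
In the setting of Theorem~\ref{thm:corr}, let $m=(a+b)/2$, $d=(b-a)/2$ and $\rho^*=d/\min(m,1-m)$.
\begin{enumerate}
\item If $|\rho|\ge\rho^*$, then \eqref{eq:xi} holds for some $\xi$ with $|\xi-m|\le d/|\rho|$. In particular, ATO lies between ATT and ATC.
\item If $0<a<b<1$ and $0<|\rho|\le1$, then every $\xi$ with $|\xi-m|<d/|\rho|$ occurs in a design with $a\le e\le b$ and correlation $\rho$. In particular, the bracket can fail if $|\rho|<\rho^*$.
\end{enumerate}
\end{coro}

For $[a,b]=[\eta,1-\eta]$, the threshold is $\rho^*=1-2\eta$. The estimands depend on $\tau$ only through $g(e)$, so both results also apply with the variance and correlation of $g(e)$. This can only decrease $\sigma$ and increase $|\rho|$. Two remarks complete this section.

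\begin{remark}[Connection with OLS]
If $e(X)$ is linear in $X$, the coefficient of $Z$ in the least-squares projection of $Y$ on $(1,Z,X)$ is $\ato$ \citep[see][Section~2]{tian}. The rule of thumb of \citet{sloczynski} then sets $\xi=p$. By Corollary~\ref{cor:mvt}, its error is at most $\max(p-a,b-p)\,|\att-\atc|$ for every monotone CP function. This quantifies the observation that ATO is close to ATT when all propensity scores are small \citep{lmz}. Taking $a=0$ and $b=1$ shows that the treated share alone does not restrict $\xi$ within $(0,1)$, even under linearity.
\end{remark}

\begin{remark}[Origin of the tools]
Decomposing a monotone function into thresholds, as in Theorem~\ref{thm:sharp}, is standard; see \citet{yitzhaki} for its use in regression. The moment inequality behind Theorem~\ref{thm:corr} belongs to the theory of canonical moments \citep{dette}, and the proof of Corollary~\ref{cor:threshold} adapts the Kantorovich inequality. We prove the forms that we need.
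\end{remark}

\section{Extension to general weights and multi-valued treatments}\label{sec:gen}

Corollary~\ref{cor:mvt} holds uniformly over distributions of the propensity score, but it rests on the form of the overlap weight and on there being two arms. This section removes both restrictions.

\subsection{A two-strata criterion}

Let $S$ be a scalar function of $X$ with values in a Borel set $\mathcal S\subset\mathbb R$, and now write $g(s)=\E(\tau\mid S=s)$. For a bounded Borel function $h>0$ on $\mathcal S$, let $\tau_h=\E\{h(S)g(S)\}/\E\{h(S)\}$.

\begin{theorem}\label{thm:two}
Let $h,h_0,\ldots,h_K$ be such weights, and let $(\theta_0,\ldots,\theta_K)$ be a probability vector. The following are equivalent.
\begin{enumerate}
\item $\tau_h\le\sum_k\theta_k\tau_{h_k}$ for every distribution of $S$ on $\mathcal S$ and every non-decreasing integrable $g$.
\item The same holds for every distribution of $S$ on two points of $\mathcal S$.
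\item For all $x<y$ in $\mathcal S$,
\begin{equation}\label{eq:crit}
\frac{h(x)}{h(y)}\ \ge\ \sum_{k=0}^K\theta_k\frac{h_k(x)}{h_k(y)} .
\end{equation}
\end{enumerate}
Likewise, $\tau_h\ge\sum_k\theta_k\tau_{h_k}$ for all distributions and all non-decreasing integrable $g$ if and only if \eqref{eq:crit} holds for all $x>y$.
\end{theorem}

For $K=0$, this is the classical fact that a monotone likelihood ratio is equivalent to stochastic dominance under every prior \citep{milgrom}. For a mixture, each $\tau_{h_k}$ has its own normalizing constant, which changes with the distribution of $S$. The mixture therefore does not correspond to a fixed weight, and the classical fact does not apply. Section~\ref{sec:add} shows that the reduction to two strata fails if both sides are mixtures.

With a binary treatment and $S=e(X)$, the criterion gives the optimal bracket for any positive weight. For $x\ne y$, define
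\[
\Lambda_h(x,y)=x+x(1-x)\frac{h(y)-h(x)}{(y-x)h(x)} .
\]

\begin{coro}\label{cor:any}
Let Assumptions~\ref{as:ign} and~\ref{as:mono} hold, with $e$ taking values in $\mathcal S\subset(0,1)$, and let $h>0$ on $\mathcal S$.
\begin{enumerate}
\item We have $\tau_h=T(\lambda)$ for some $\lambda\in[\inf\Lambda_h,\sup\Lambda_h]$, where the extrema are over ordered pairs $x\ne y$ in $\mathcal S$. Every interior point of this interval is the position of $\tau_h$ in a design with $e\in\mathcal S$ and a linear CP function.
\item The estimand $\tau_h$ lies between $\atc$ and $\att$ in all designs with $e\in\mathcal S$ if and only if $h(x)/x$ is non-increasing and $h(x)/(1-x)$ is non-decreasing on $\mathcal S$.
\end{enumerate}
\end{coro}

For the overlap weight, $\Lambda_h(x,y)=1-y$, in agreement with Corollary~\ref{cor:mvt}. Every positive concave weight on $(0,1)$ satisfies the condition in (ii). Among the beta weights $x^{\alpha}(1-x)^{\alpha'}$ with $\alpha,\alpha'\ge0$, exactly those with $\alpha,\alpha'\le1$ satisfy it on $(0,1)$.

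\subsection{Multi-valued treatments}

Let $Z\in\{0,\ldots,K\}$ be independent of the potential outcomes given $X$. Let $\vv e(X)$ be the vector of propensity scores $e_k(X)=\p(Z=k\mid X)>0$, and let $\tau(X)$ be the conditional mean of a fixed contrast of the potential outcomes. The average of this contrast in arm $k$ is
\[
\tau_{[k]}=\E\{e_k(X)\tau(X)\}/p_k,\qquad p_k=\p(Z=k).
\]
Fix constants $\kappa_k\ge0$, at least two of them positive. For a vector $\vv x$ with positive entries, define
\[
\phi(\vv x)=\Big(\sum_k\kappa_k/x_k\Big)^{-1},\qquad
\theta_k(\vv x)=\frac{\kappa_k/x_k}{\sum_j\kappa_j/x_j},
\]
and let $\ato=\E[\phi\{\vv e(X)\}\tau(X)]/\E[\phi\{\vv e(X)\}]$. Equal constants give the generalized overlap weight of \citet{lili}, and squared contrast coefficients give their variance-minimizing weight for a single contrast. For $K=1$ and $\kappa_0=\kappa_1$, this is the ATO of Section~\ref{sec:obs}.

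Write $\vv x\preceq\vv y$ if $y_k/x_k$ is non-decreasing in $k$; this is the likelihood ratio order.

\begin{assumption}\label{as:ord}
The vector $\vv e(X)$ is a function $\vv e(S)$ of the index $S$, and:
\begin{enumerate}
\item there are positive probability vectors $\vv a$ and $\vv b$ such that $\vv a\preceq\vv e(s)\preceq\vv e(s')\preceq\vv b$ for all $s<s'$ in $\mathcal S$;
\item $g$ is non-decreasing.
\end{enumerate}
\end{assumption}

Part (i) holds for ordered logit and ordered probit models with a bounded linear predictor. For a binary treatment with $S=e(X)$, it only requires the propensity score to be bounded away from zero and one.

\begin{theorem}\label{thm:multi}
Let Assumption~\ref{as:ord} hold.
\begin{enumerate}
\item We have $\tau_{[0]}\le\cdots\le\tau_{[K]}$ and
\begin{equation}\label{eq:multi}
\sum_{k=0}^K\theta_k(\vv b)\,\tau_{[k]}\ \le\ \ato\ \le\ \sum_{k=0}^K\theta_k(\vv a)\,\tau_{[k]} .
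\end{equation}
\item Suppose that $b_k/a_k$ is strictly increasing in $k$. For any prescribed $\tau_{[0]}\le\cdots\le\tau_{[K]}$, every value strictly between the two bounds in \eqref{eq:multi} is the value of $\ato$ in a design with two strata.
\end{enumerate}
\end{theorem}

If $g$ is non-increasing, the inequalities are reversed. In either case, ATO is an average of the arm-specific effects with weights proportional to $\kappa_k/c_k$, for some propensity vector $\vv c$ between $\vv a$ and $\vv b$. This extends the principle that smaller groups get larger weights \citep{sloczynski} to any number of arms and to nonlinear heterogeneity. It also quantifies the observation of \citet{lili} that ATO approximates the effect in a rare arm.

The ordering of the propensity vectors cannot simply be dropped, even if the CATE is an increasing linear function of $\E(Z\mid X)$.

\begin{example}
Take $K=2$, equal $\kappa_k$, and three equally likely strata with propensity vectors
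\[
(0.10,0.80,0.10),\qquad(0.24,0.50,0.26),\qquad(0.40,0.20,0.40).
\]
Let $\tau(X)=50\{\E(Z\mid X)-1\}$, which is one in the second stratum and zero in the others. The arm-specific effects are $12/37$, $1/3$ and $13/38$, all below $0.35$. The three values of $\phi$ are $4/85$, $78/781$ and $1/10$, so $\ato>0.40$.
\end{example}

With neither ordering nor monotonicity, the exact range can still be found when the CATE is bounded. We rescale its bounds to zero and one. Let $\vv p=(p_k)$, $\vv u=(p_k\tau_{[k]})$ and $\bar\phi=\E[\phi\{\vv e(X)\}]$.

\begin{prop}\label{prop:unordered}
If $0\le\tau(X)\le1$ and $0<\E\{\tau(X)\}<1$, then
\[
1-\phi(\vv p-\vv u)/\bar\phi\ \le\ \ato\ \le\ \phi(\vv u)/\bar\phi .
\]
Every number in $(0,1)$ that satisfies these inequalities is the value of $\ato$ in a design with $0\le\tau(X)\le1$ and the same $\vv p$, $\tau_{[0]},\ldots,\tau_{[K]}$ and $\bar\phi$.
\end{prop}

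\citet{poirier} also use a bounded CATE to compare weighted effects. They bound a target effect from a single weighted estimand, whereas Proposition~\ref{prop:unordered} uses all the arm-specific effects together.

\section{Extension to local average treatment effects}\label{sec:iv}

Now let $Z$ be a binary IV with propensity score $e(X)$. Let $D(z)$ be the binary potential treatments, and let the potential outcomes $Y(1),Y(0)$ be indexed by the treatment alone, as the exclusion restriction allows \citep{imbens}. Write $U=\mathrm c$ for the event $D(1)>D(0)$ that defines the compliers.

\begin{assumption}\label{as:iv}
$Z\indep\{D(1),D(0),Y(1),Y(0)\}\mid X$, $D(1)\ge D(0)$, $\p(U=\mathrm c\mid X)>0$, $0<e(X)<1$, and $e(X)$ is not constant.
\end{assumption}

As in \citet[Section~3]{tian}, define $\tau^{\mathrm c}(X)=\E\{Y(1)-Y(0)\mid X,U=\mathrm c\}$ and
\[
\tau_h^{\mathrm c}=\frac{\E\{h(e)\tau^{\mathrm c}(X)\mid U=\mathrm c\}}{\E\{h(e)\mid U=\mathrm c\}},\qquad
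g^{\mathrm c}(x)=\E\{\tau^{\mathrm c}(X)\mid e=x,U=\mathrm c\}.
\]

\begin{coro}\label{cor:iv}
Under Assumption~\ref{as:iv}, Theorems~\ref{thm:rep}--\ref{thm:corr} and Corollaries~\ref{cor:mvt}--\ref{cor:any} hold for the local estimands, with $\tau^{\mathrm c}$ and $g^{\mathrm c}$ in place of $\tau$ and $g$ and all moments taken among compliers. In particular, if $a\le e\le b$ and $g^{\mathrm c}$ is monotone, then
\[
\ato^{\mathrm c}=(1-\xi)\att^{\mathrm c}+\xi\atc^{\mathrm c}\qquad\text{for some }\xi\in[a,b].
\]
\end{coro}

The interval for $\xi$ involves only the assignment probabilities of the IV, and not the first stage. When $e(X)$ is linear in $X$, the two-stage least-squares coefficient equals $\ato^{\mathrm c}$ \citep[Section~3]{tian}, so the same interval applies to it.

\section{From theory to practice: two more lines in the CP-plot}\label{sec:plot}

The CP-plot displays estimated pairs $(\hat e_i,\hat\tau_i)$ with linear fits weighted by $1$, $\hat e_i$ and $1-\hat e_i$. Suppose that the $\hat e_i\in(0,1)$ take at least three values. We suggest two further steps.
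\begin{enumerate}[label=(\arabic*)]
\item Compute the interval \eqref{eq:interval} from the minimum $\hat a$, maximum $\hat b$, mean and variance of the $\hat e_i$. This step uses no outcome data.
\item Add the two linear fits weighted by $\hat e_i-\hat a$ and $\hat b-\hat e_i$.
\end{enumerate}
Theorem~\ref{thm:rep} applies to the empirical distribution of the pairs. Hence the plug-in estimates satisfy $T\{\ell(\hat b)\}\le\ato\le T\{\ell(\hat a)\}$ if and only if both new slopes are nonnegative, and the reverse inequalities if and only if both are nonpositive. Slopes of opposite signs show that the fitted CP function is not monotone. These are algebraic statements and do not account for sampling error.

\section{Summary}\label{sec:sum}

The covariance representations of \citet{tian} are the two ends of a family whose innermost members give the exact range of ATO under monotonicity. The weight that ATO places on ATC lies within the range of the propensity score. The same principle holds, with inverse propensity weights, for any number of ordered treatments, and a two-strata criterion gives the optimal bracket for any positive weight with a binary treatment. Without monotonicity, the exact range can be computed from the variance of the CATE for a binary treatment, or from bounds on the CATE for any number of treatments. All the results concern estimands; inference for the endpoints is not treated here.

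\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\Large\bf Supplementary Material\end{center}

Section~\ref{sec:add} gives two counterexamples, and Section~\ref{sec:proofs} gives the proofs.

\section{Additional results}\label{sec:add}

\subsection{Monotonicity is necessary for a distribution-free bracket}

Suppose that $g$ is not monotone on $(0,1)$. Then there are $x<y<z$ such that $g(y)$ is strictly above both $g(x)$ and $g(z)$, or strictly below both. The covariance of $g(e)$ and $e$ has opposite signs under the uniform distributions on $\{x,y\}$ and $\{y,z\}$, so it vanishes under a mixture of the two. Under that mixture, $\att=\atc=\ate$. On three points we can write $g(e)=\alpha_0+\alpha_1e+\alpha_2e(1-e)$, and then
\[
0<\var\{g(e)\}=\alpha_2\,\cov\{g(e),e(1-e)\}=\alpha_2(pq-v)(\ato-\ate).
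\]
Hence ATO is outside the bracket.

\subsection{Two strata do not suffice for comparing two mixtures}

Let $\mathcal S=\{1,2,3\}$, and let $h_j(s)=1+\one(s=j)$ and $h_j'(s)=2-\one(s=j)$ for $j=1,2,3$. On any two points, each family restricts to $(2,1)$, $(1,2)$ and a constant. So $\sum_j\tau_{h_j'}\le\sum_j\tau_{h_j}$ holds, with equality, for every two-point distribution. With masses $(1/4,1/4,1/2)$ and $g(s)=\one(s=3)$, however,
\[
\sum_j\tau_{h_j'}=\frac47+\frac47+\frac13=\frac{31}{21}>\frac{22}{15}=\frac25+\frac25+\frac23=\sum_j\tau_{h_j}.
\]

\section{Proofs}\label{sec:proofs}

In each sharpness argument we specify only the distribution of the propensity score and the CATE. These define a design: draw $Z$ from the propensity score, and choose potential outcomes that are functions of $X$ with contrast $\tau(X)$. We write $\|\cdot\|$ for the $L^2$ norm.

\begin{lemma}\label{lem:layer}
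Let $u(S)$ be bounded with mean zero, and suppose that $\E\{u(S)\one(S>t)\}\ge0$ for all $t$. Then $\E\{u(S)g(S)\}\ge0$ for every non-decreasing integrable $g$.
\end{lemma}

\begin{proof}
Write $g=\int\{\one(g>z)-\one(0>z)\}\,dz$. Fubini's theorem gives $\E(ug)=\int\E[u\,\one\{g(S)>z\}]\,dz$. Each event $\{g(S)>z\}$ is trivial or has the form $\{S>t\}$ or $\{S\ge t\}$, and the last is the limit of $\{S>t'\}$ as $t'\uparrow t$. So the integrand is nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}

\begin{proof}
By definition, $\tau_h-\ate=\cov\{\tau,h(e)\}/\bar h$. Applying this to $h$, $x$ and $1-x$ gives
\begin{equation}\label{eq:basic}
T(\lambda)-\tau_h=\frac{\lambda-p}{pq}\cov(\tau,e)-\frac{\cov\{\tau,h(e)\}}{\bar h}.
\end{equation}
In particular, $\att-\atc=\cov(\tau,e)/(pq)$. When this is nonzero, the position of $\tau_h$ is
\begin{equation}\label{eq:position}
p+\frac{pq}{\bar h}\cdot\frac{\cov\{\tau,h(e)\}}{\cov(\tau,e)} .
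\end{equation}

Let $\bar s=\{\bar h-h(c)\}/(p-c)$. Since $e-c$ has constant sign, $\bar s$ is the mean of $s_c(e)$ under the weight $|e-c|$. The bounded variable
\[
h(e)-h(c)-\bar s(e-c)=(e-c)\{s_c(e)-\bar s\}
\]
has mean zero. So \eqref{eq:basic} at $\lambda=\ell_h(c)$ gives
\[
T\{\ell_h(c)\}-\tau_h=-\frac{\E[(e-c)\{s_c(e)-\bar s\}\tau]}{\bar h}
=-\frac{p-c}{\bar h}\cov\{\tau,s_c(e);|e-c|\},
\]
which is (i).

For the overlap weight, $s_c(x)=1-c-x$ when $x\ne c$, which gives \eqref{eq:rep}. The mean of $e$ under the weight $|e-c|$ is $\mu_c=p+v/(p-c)$, so
\begin{equation}\label{eq:ellmu}
\ell(c)=p+\frac{pq}{pq-v}(1-c-\mu_c).
\end{equation}
The identity $(p-c)(1-c-p)=pq-c(1-c)$ turns \eqref{eq:ellmu} into \eqref{eq:ell}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
We may replace $\tau$ by $g(e)$. Positions do not change when $g$ changes sign, so we take $g$ non-decreasing. If $\att=\atc$, then $\cov\{g(e),e\}=0$. This forces $g(e)$ to be constant, and all the estimands agree. Otherwise $\att>\atc$.

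\emph{Part (i).} Let $u=(\lambda-p)(e-p)/(pq)-\{h(e)-\bar h\}/\bar h$. By \eqref{eq:basic}, $T(\lambda)-\tau_h=\E\{u\,g(e)\}$. For $a<t<b$,
\[
\E\{u\,\one(e>t)\}=\frac{\lambda-L_h(t)}{pq}\cov\{e,\one(e>t)\},
\]
and the covariance is positive. The left side is right-continuous in $t$ and vanishes for $t<a$ and $t\ge b$. If $\lambda\ge\sup L_h$, Lemma~\ref{lem:layer} therefore gives $\tau_h\le T(\lambda)$. If $\lambda\le\inf L_h$, the lemma applied to $-u$ gives $\tau_h\ge T(\lambda)$.

\emph{Part (ii).} Choose $t_1,t_2$ with $L_h(t_1)<\lambda<L_h(t_2)$, and let
\[
g_j(x)=\one(x>t_j)/\cov\{e,\one(e>t_j)\}.
\]
By \eqref{eq:position}, the non-decreasing function $(1-z)g_1+zg_2$ gives the position $(1-z)L_h(t_1)+zL_h(t_2)$, which equals $\lambda$ for some $z\in(0,1)$. An affine transformation of this function gives the prescribed $\att$ and $\atc$, and preserves monotonicity and the position.

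\emph{Part (iii).} By concavity, $s_c$ is non-increasing on $[0,1]\setminus\{c\}$. The point $c$ receives no weight, so Chebyshev's association inequality gives $\cov\{g(e),s_c(e);|e-c|\}\le0$. Since $a<p<b$, Theorem~\ref{thm:rep} yields
\[
T\{\ell_h(b)\}\le\tau_h\le T\{\ell_h(a)\}.
\]
Taking $g(x)=\one(x>t)$ shows that $\ell_h(b)\le L_h(t)\le\ell_h(a)$. Finally,
\[
\frac{\cov\{h(e),\one(e>t)\}}{\cov\{e,\one(e>t)\}}
=\frac{\bar h-\E\{h(e)\mid e\le t\}}{p-\E(e\mid e\le t)}
=\frac{\bar h-\E\{h(e)\mid e>t\}}{p-\E(e\mid e>t)} .
\]
By continuity of $h$, we have $L_h(t)\to\ell_h(a)$ as $t\downarrow a$ and $L_h(t)\to\ell_h(b)$ as $t\uparrow b$. Formula \eqref{eq:interval} follows from \eqref{eq:ell}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:mvt}}

\begin{proof}
The interval \eqref{eq:interval}, computed from the endpoints of the support, is contained in $[1-b,1-a]$. This proves the first claim with $\xi=1-\lambda$.

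For the second, take $g(x)=x$ and fix $y\in(a,b)$ with $y\ne p$. Give $e$ the distribution with mean $p$ on $\{x,y\}$, where $x$ is close to $p$ and on the other side of it from $y$. By \eqref{eq:position}, the position of ATO is $p+pq(1-x-y)/(pq-v)$. As $x\to p$, we have $v\to0$, and the position tends to $1-y$. The non-degenerate distributions on $(a,b)$ with mean $p$ form a convex set, and \eqref{eq:position} is continuous along its segments. Hence the position takes every value in $(1-b,1-a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr}}

\begin{proof}
\emph{Step 1: Decomposition.} Let $f=e-p$, let $\beta=\cov(e^2,e)/v$, and let $r$ be the residual from the linear projection of $e^2$ on $(1,e)$. For $c\in\{a,b\}$, put $\gamma_c=c+\mu_c$ and $u_c=(e-c)(e-\mu_c)$. Each $u_c$ has mean zero and differs from $e^2-\gamma_ce$ by a constant. Hence
\[
u_a=r+Af,\qquad u_b=r-Bf,\qquad\text{where } A=\beta-\gamma_a,\quad B=\gamma_b-\beta .
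\]
Direct calculation gives $A+B=\gamma_b-\gamma_a=(b-a)\omega$. By \eqref{eq:rep}, $(pq-v)[T\{\ell(c)\}-\ato]=\E(u_c\tau)$. Averaging over $c\in\{a,b\}$ gives
\begin{equation}\label{eq:Delta}
\Delta:=(pq-v)\left[T\left\{\frac{\ell(a)+\ell(b)}2\right\}-\ato\right]
=\frac{A-B}2\,\rho\sigma\sqrt v+\E(r\tau).
\end{equation}
If $\omega=0$, then $e\in\{a,b\}$, $\mu_a=b$ and $\mu_b=a$. So $u_a=u_b=0$, both sides of \eqref{eq:corr} vanish, and there is nothing more to prove. From now on, $\omega>0$.

\emph{Step 2: The size of $r$.} Let $w=(e-a)(b-e)\ge0$ and $W=(p-a)(b-p)$, so that $\E(w)=W\omega$. Put $c_*=\E(we)/\E(w)$. Then
\begin{equation}\label{eq:AB}
\begin{aligned}
W\omega(\mu_a-c_*)&=-\E\{(b-e)u_a\}=\E(eu_a)=vA,\\
W\omega(c_*-\mu_b)&=-\E\{(e-a)u_b\}=-\E(eu_b)=vB .
\end{aligned}
\end{equation}
Therefore
\[
\|r\|^2-vAB=\E(u_au_b)=\E\{w(\mu_a-e)(e-\mu_b)\}=\frac{v^2AB}{W\omega}-\E\{w(e-c_*)^2\}.
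\]
Since $v/W=1-\omega$, this says
\begin{equation}\label{eq:r}
\|r\|^2=vAB/\omega-\E\{w(e-c_*)^2\}.
\end{equation}
In particular, $AB\ge0$. With $\delta=(b-a)\omega/2$, we can therefore write $(A-B)/2=\delta\cos\psi$ and $AB=\delta^2\sin^2\psi$ for some $\psi\in[0,\pi]$.

\emph{Step 3: Part (i).} The residual $r$ is orthogonal to $1$ and $e$, so $|\E(r\tau)|\le\sigma\sqrt{1-\rho^2}\,\|r\|$. By \eqref{eq:Delta}, \eqref{eq:r} and the Cauchy--Schwarz inequality,
\[
|\Delta|\le\delta\sigma\sqrt v\left\{|\rho\cos\psi|+\sqrt{\frac{1-\rho^2}{\omega}}\,\sin\psi\right\}
\le\delta\sigma\sqrt v\,\sqrt{\rho^2+\frac{1-\rho^2}{\omega}} .
\]
This is \eqref{eq:corr}.

\emph{Step 4: Part (ii).} Since $0<\omega<1$, we have $a<\mu_b<\mu_a<b$. For $c\in(\mu_b,\mu_a)$, place the positive masses
\[
\frac{(b-p)(c-\mu_b)}{(b-a)(c-a)},\qquad
\frac{W\omega}{(c-a)(b-c)},\qquad
\frac{(p-a)(\mu_a-c)}{(b-a)(b-c)}
\]
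at $a$, $c$ and $b$. These are the expectations of the three Lagrange basis polynomials under any distribution with mean $p$ and variance $v$. So they sum to one and reproduce $p$ and $v$. For this distribution, $c_*=c$ and the last term of \eqref{eq:r} vanishes. By \eqref{eq:AB}, $A$ ranges over $(0,2\delta)$ as $c$ ranges over $(\mu_b,\mu_a)$. Hence $\psi$ ranges over $(0,\pi)$, and $r\ne0$.

Add a covariate $\varepsilon$, uniform on $\{-1,1\}$ and independent of $e$. For $\chi\in[0,\pi]$, set
\[
\tau=p\att+q\atc+\sigma\left\{\rho\frac{f}{\sqrt v}+\sqrt{1-\rho^2}\left(\cos\chi\,\frac r{\|r\|}+\varepsilon\sin\chi\right)\right\}.
\]
This CATE has the prescribed $\att$, $\atc$ and $\sigma$, and
\[
\Delta=\delta\sigma\sqrt v\left\{\rho\cos\psi+\sqrt{(1-\rho^2)/\omega}\,\sin\psi\cos\chi\right\}.
\]
This is continuous on the connected set $(0,\pi)\times[0,\pi]$. Its supremum and infimum are the bound in Step 3 and its negative, so it takes every value between them.
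\end{proof}

\subsection{Proof of Corollary~\ref{cor:threshold}}

\begin{proof}
\emph{Part (i).} Changing the sign of $\tau$ preserves $\xi$, so assume $\rho>0$; then $\att>\atc$. Let $c=m-d/\rho$, which lies in $[0,a]$, and let $t=(1-\rho^2)d/\rho$. We have $t=(1-\rho)(b-c)=(1+\rho)(a-c)$, so
\[
|e-c-t|\le\rho(e-c).
\]
Let $u=(e-c)(e-\mu_c)$ and $f=e-p$. Since $\E(u)=0$, the variable $u-tf$ is the centered version of $(e-c-t)(e-\mu_c)$. Hence $\|u-tf\|\le\rho\|u\|$.

Write $u=\alpha f/\sqrt v+u_\perp$ with $u_\perp$ orthogonal to $f$. Then $\|u_\perp\|\le\rho\|u\|$. Also $\alpha\sqrt v=\E\{(e-c)(e-\mu_c)^2\}\ge0$, so $\alpha\ge\sqrt{1-\rho^2}\,\|u\|$. It follows that
\[
\E(u\tau)\ge\sigma\left\{\rho\alpha-\sqrt{1-\rho^2}\,\|u_\perp\|\right\}\ge0 .
\]
By \eqref{eq:rep} and \eqref{eq:ell}, $\ato\le T\{\ell(c)\}\le T(1-c)$, that is, $\xi\ge m-d/\rho$. Replacing $e$ by $1-e$ changes $\xi$ to $1-\xi$ and $m$ to $1-m$, and preserves $d$ and $|\rho|$. This gives $\xi\le m+d/\rho$.

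\emph{Part (ii).} Apply Theorem~\ref{thm:corr}(ii) with $p=m$ and $v\downarrow0$, and divide \eqref{eq:corr} by $|\att-\atc|=|\rho|\sigma\sqrt v/(pq)$. As $\omega\to1$, the center of the attainable interval of positions tends to $1-m$, and its half-length tends to $d/|\rho|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). For $x<y$, put mass $\epsilon$ at $x$ and $1-\epsilon$ at $y$, and take $g(s)=-\one(s\le x)$. Then $\tau_h/\epsilon\to-h(x)/h(y)$ as $\epsilon\downarrow0$, and similarly for each $h_k$. This gives (iii).

Assume (iii), and fix a distribution of $S$. Let $Q$ and $Q_k$ be its reweightings by $h$ and $h_k$, and let $f_k=dQ_k/dQ$. Since $f_k$ is proportional to $h_k/h$, condition \eqref{eq:crit} reads
\begin{equation}\label{eq:ratio}
\sum_k\theta_k\,\frac{f_k(x)}{f_k(y)}\le1\qquad(x<y).
\end{equation}
Fix $t$, and let $\pi=Q(S>t)$ and $\pi_k=Q_k(S>t)$. The weights are positive, so these probabilities are all zero, all one, or all in $(0,1)$. In the last case, integrating \eqref{eq:ratio} against $Q\otimes Q$ over $x\le t<y$ gives
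\[
\sum_k\theta_k(1-\pi_k)\int_{y>t}\frac{dQ(y)}{f_k(y)}\le\pi(1-\pi).
\]
By the Cauchy--Schwarz inequality, the integral is at least $\pi^2/\pi_k$. Hence $\sum_k\theta_k(1-\pi_k)/\pi_k\le(1-\pi)/\pi$, or $\sum_k\theta_k/\pi_k\le1/\pi$. The harmonic mean is at most the arithmetic mean, so
\[
\pi\le\Big(\sum_k\theta_k/\pi_k\Big)^{-1}\le\sum_k\theta_k\pi_k .
\]
Thus $\pi\le\sum_k\theta_k\pi_k$ in all three cases. Lemma~\ref{lem:layer} with $u=\sum_k\theta_kh_k/\E(h_k)-h/\E(h)$ gives (i).

The last claim follows by applying the equivalence to the index $-S$ and the non-decreasing function $s\mapsto-g(-s)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:any}}

\begin{proof}
\emph{Part (i).} As in the proof of Theorem~\ref{thm:sharp}, we may assume that $g$ is non-decreasing and $\att>\atc$. For every real $\lambda$ and $x\ne y$,
\begin{equation}\label{eq:Lambda}
\lambda\frac yx+(1-\lambda)\frac{1-y}{1-x}-\frac{h(y)}{h(x)}
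=\frac{y-x}{x(1-x)}\{\lambda-\Lambda_h(x,y)\}.
\end{equation}
Let $\lambda=\sup\Lambda_h$, which we may assume is finite. Then \eqref{eq:Lambda} is nonnegative for $y>x$ and nonpositive for $y<x$. We show that $\tau_h\le T(\lambda)$ in three cases.

If $0\le\lambda\le1$, the inequality for $y<x$ is the criterion \eqref{eq:crit} for the ATT and ATC weights, with the names of the two points exchanged. Theorem~\ref{thm:two} gives $\tau_h\le T(\lambda)$.

If $\lambda>1$, the inequality for $y>x$ reads
\[
\frac yx\ge\frac1\lambda\cdot\frac{h(y)}{h(x)}+\frac{\lambda-1}\lambda\cdot\frac{1-y}{1-x}.
\]
The last claim of Theorem~\ref{thm:two} gives $\lambda\att\ge\tau_h+(\lambda-1)\atc$.

If $\lambda<0$, the inequality for $y>x$ reads
\[
\frac{1-y}{1-x}\ge\frac1{1-\lambda}\cdot\frac{h(y)}{h(x)}+\frac{-\lambda}{1-\lambda}\cdot\frac yx .
\]
The same claim gives $(1-\lambda)\atc\ge\tau_h-\lambda\att$.

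So the position is at most $\sup\Lambda_h$. Replacing $e$ by $1-e$ and $h(x)$ by $h(1-x)$ changes the position and the values of $\Lambda_h$ to one minus themselves. This proves the lower bound.

For sharpness, take $g(x)=x$, with mass $1-\epsilon$ at $x$ and $\epsilon$ at $y$. By \eqref{eq:position}, the position tends to $\Lambda_h(x,y)$ as $\epsilon\downarrow0$. The position is continuous along mixtures of two such distributions, so it takes every intermediate value.

\emph{Part (ii).} By (i) and the limit just computed, the bracket holds in all designs if and only if $0\le\Lambda_h\le1$. Setting $\lambda=1$ in \eqref{eq:Lambda} shows that $\Lambda_h\le1$ if and only if $h(x)/x$ is non-increasing. Setting $\lambda=0$ shows that $\Lambda_h\ge0$ if and only if $h(x)/(1-x)$ is non-decreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

\begin{proof}
\emph{Part (i).} We apply Theorem~\ref{thm:two} with $h(s)=\phi\{\vv e(s)\}$ and $h_k(s)=e_k(s)$. For any positive vectors $\vv x$ and $\vv y$,
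\begin{equation}\label{eq:harm}
\frac{\phi(\vv x)}{\phi(\vv y)}=\phi(\vv x)\sum_k\frac{\kappa_k}{y_k}=\sum_k\theta_k(\vv x)\frac{x_k}{y_k}.
\end{equation}
Let $\vv x=\vv e(s)$ and $\vv y=\vv e(s')$ with $s<s'$, so that $x_k/y_k$ is non-increasing in $k$. Comparing adjacent ratios and using Theorem~\ref{thm:two} with a single term on the right gives $\tau_{[k]}\le\tau_{[k+1]}$.

Next, $\theta_k(\vv a)=\theta_k(\vv x)z_k$, where $z_k=\{\phi(\vv a)/\phi(\vv x)\}\,x_k/a_k$ is non-decreasing in $k$ and has mean one under $\theta(\vv x)$. Chebyshev's sum inequality and \eqref{eq:harm} give
\[
\sum_k\theta_k(\vv a)\frac{x_k}{y_k}\le\sum_k\theta_k(\vv x)\frac{x_k}{y_k}=\frac{\phi(\vv x)}{\phi(\vv y)} .
\]
This is \eqref{eq:crit}, and it proves the upper bound. If instead $s>s'$, then $x_k/y_k$ is non-decreasing and $x_k/b_k$ is non-increasing in $k$. The same argument gives $\sum_k\theta_k(\vv b)x_k/y_k\le\phi(\vv x)/\phi(\vv y)$, and the last claim of Theorem~\ref{thm:two} proves the lower bound.

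\emph{Part (ii).} For $t\in[0,1]$, let $\vv c=\vv c(t)$ be the probability vector with $c_k\propto a_k^{1-t}b_k^t$. The continuous function $F(t)=\sum_k\theta_k\{\vv c(t)\}\tau_{[k]}$ runs from the upper bound to the lower bound. Given $z$ strictly between the bounds, choose $0<t_1<t_2<1$ with $F(t_1)>z>F(t_2)$. For $t\in[t_1,t_2]$ and small $\epsilon>0$, define a design on $S\in\{-1,1\}$ by
\[
\p(Z=k,S=\pm1)=\frac{c_k^\pm}2,\qquad c_k^\pm=c_k(1\pm\epsilon\tau_{[k]}),\qquad g(S)=S/\epsilon .
\]
Then $\E\{g(S)\mid Z=k\}=\tau_{[k]}$. The propensity vectors are proportional to $\vv c^-$ and $\vv c^+$, and $\vv c^-\preceq\vv c^+$ because $\tau_{[k]}$ is non-decreasing in $k$. Both $c_k/a_k$ and $b_k/c_k$ are strictly increasing in $k$. By compactness, $\vv a\preceq\vv c^-$ and $\vv c^+\preceq\vv b$ for all $t\in[t_1,t_2]$ once $\epsilon$ is small. So Assumption~\ref{as:ord} holds.

Since $\phi$ is homogeneous of degree one and $c_k\,\partial_k\phi(\vv c)=\theta_k(\vv c)\phi(\vv c)$,
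\[
\ato=\frac1\epsilon\cdot\frac{\phi(\vv c^+)-\phi(\vv c^-)}{\phi(\vv c^+)+\phi(\vv c^-)}\longrightarrow F(t)\qquad(\epsilon\downarrow0).
\]
For a fixed small $\epsilon$, the value of $\ato$ is continuous in $t$, above $z$ at $t_1$, and below $z$ at $t_2$. It therefore equals $z$ for some $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unordered}}

\begin{proof}
The weighted harmonic mean $\phi$ is concave and homogeneous of degree one. Jensen's inequality under the weight $\tau$ gives $\E\{\tau\phi(\vv e)\}\le\phi\{\E(\tau\vv e)\}=\phi(\vv u)$, which is the upper bound. Replacing $\tau$ by $1-\tau$ gives the lower bound.

For sharpness, let $\vv y$ be a positive vector, let $\vv y^\circ=\vv y/\sum_ky_k$, and let $\vv\delta_k$ be the $k$th vertex of the simplex. For $t\in[0,1)$, let $\nu_t$ put mass $y_k$ at $(1-t)\vv y^\circ+t\vv\delta_k$ for each $k$. Then $\int\vv x\,d\nu_t=\vv y$. The integral $\int\phi\,d\nu_t$ is continuous in $t$ and equals $\phi(\vv y)$ at $t=0$. It tends to zero as $t\uparrow1$, because $\phi(\vv x)\le x_j/\kappa_j$ for at least two indices $j$. So it takes every value in $(0,\phi(\vv y)]$.

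Let $z\in(0,1)$ satisfy the two bounds. Choose one such measure with $\vv y=\vv u$ and integral $z\bar\phi$, and give its strata $\tau=1$. Choose another with $\vv y=\vv p-\vv u$ and integral $(1-z)\bar\phi$, and give its strata $\tau=0$. The two together have total mass one and reproduce $\vv p$, $\vv u$ and $\bar\phi$. The resulting design has $\ato=z$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iv}}

\begin{proof}
Compliance is determined by $\{D(1),D(0)\}$. So Assumption~\ref{as:iv} gives $\p(Z=1\mid X,U=\mathrm c)=e(X)$ and $Z\indep\{Y(1),Y(0)\}\mid X,U=\mathrm c$. Since $\p(U=\mathrm c\mid X)>0$, the distribution of $X$ among compliers has the same null sets as in the whole population. In particular, $e$ has the same support in both. The compliers therefore form a population that satisfies Assumption~\ref{as:ign} with CATE $\tau^{\mathrm c}(X)$, and all the identities and bounds apply to it. The sharpness claims follow by making every unit a complier in the designs constructed above.
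\end{proof}

\end{document}
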